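\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\p}{\mf{p}}
\newcommand{\q}{\mf{q}}
\newcommand{\cc}{\mf{c}}
\newcommand{\nn}{\mf{n}}
\newcommand{\oo}{\mf{o}}
\newcommand{\co}{\mf{co}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\sll}{\mf{sl}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Lie algebras containing inner derivations]{On Lie algebras containing the inner derivations of a central simple algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
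Let $A$ be a central simple algebra over a field $F$. We describe the Lie subalgebras of the multiplication algebra of $A$ that contain all inner derivations. If $A$ has finite degree $n$, then $F$ is arbitrary for $n\ge5$, and of characteristic not $2$ for $n\le 4$. If $A$ is infinite dimensional, we assume only that the characteristic is not $2$ or $3$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BS} Bre\v sar and \v Spenko listed the Lie algebras of operators on $M_n(F)$ that contain the Lie algebra $\g$ of inner derivations, for $n\ge5$ and $F$ algebraically closed of characteristic $0$. Their proof builds on the work of Platonov and \DJ okovi\'c \cite{PD} on the corresponding groups, which also covers small $n$, and it depends on complete reducibility. In positive characteristic the group problem was studied by Guralnick \cite{Gu}, but there it no longer controls the Lie algebra problem. Garibaldi and Guralnick \cite[Section 4]{GG} treat, in characteristic $p>3$, minimal overalgebras of the Lie algebra of a simple group $G$. They assume that this Lie algebra is simple and that the overalgebra is restricted and $G$-invariant.

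In Section 2 we remove all assumptions on the field from the theorem of \cite{BS}, and we replace $M_n(F)$ by any central simple algebra of degree $n\ge5$. In characteristic not $2$ we remove the assumption on $n$ as well (Theorem \ref{main}). New families appear when the characteristic $p$ divides $2n$, and there are exceptional ones for $n=4$ and for $(n,p)=(3,3),(2,3)$. For $p=2$ and $n\le4$ we do not give a classification, but we show that the general list fails in each of these three cases.

In Section 3 we remove finite dimensionality. For an arbitrary infinite dimensional central simple algebra $A$ of characteristic not $2$ or $3$, we show that a Lie algebra between $\g$ and the multiplication algebra of $A$ either comes from a Lie ideal of $A$ or has one of six explicit Lie algebras as an ideal (Theorem \ref{inf}). No idempotents are required, so the result applies to Weyl algebras and to division algebras. Both theorems have the form of a ``sandwich classification'', familiar from the theory of overgroups (see, e.g., \cite{LN}).

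\section{Finite dimensional algebras}

\subsection{Notation}
In this section we assume that
\begin{itemize}
\item $A$ is central simple of degree $n\ge2$ over a field $F$ of characteristic $p\ge0$,
\item $n\ge5$ if $p=2$ (except in Subsection \ref{sharp}).
\end{itemize}
Let $\tr$ be the reduced trace, $A^0=\ker\tr$, and $\ip{x,y}=\tr(xy)$. The adjoint of $T\in E=\End_F(A)$ is denoted by $T^*$. We write $L_a,R_a$ for left and right multiplication, $\delta_a=L_a-R_a$, and $a.T=[\delta_a,T]$. Thus $\g=\{\delta_a\,|\,a\in A\}$ and $L_a^*=R_a$. The operator $x\mapsto\ip{b,x}a$ is denoted by $a\bt b$, and
$$a\wedge b=a\bt b-b\bt a,\qquad a\vee b=a\bt b+b\bt a.$$
Products of subspaces mean linear spans. We have $(a\bt b)(c\bt d)=\ip{b,c}a\bt d$ and $[T,a\bt b]=Ta\bt b-a\bt T^*b$. Hence, with $S=T+T^*$,
\begin{equation}\label{wedge}
[T,a\wedge b]=Ta\wedge b+a\wedge Tb-a\bt Sb+b\bt Sa.
\end{equation}
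Set $z=1\bt1$, $C=F\id+Fz$, $\p=A^0\bt1$, $\q=1\bt A^0$, and
$$N=L_A+R_A+A\bt1+1\bt A.$$

For a subspace $X$ let $\oo(X)$ be the span of all $a\wedge b$ with $a,b\in X$ and $\ip{a,b}=0$. A bilinear form that vanishes on all orthogonal pairs is a multiple of $\ip{\,,}$. So $\oo(X)=X\wedge X$, unless $p=2$ and the form is alternating on $X$. In that case $\oo(X)$ is the kernel of the functional $a\wedge b\mapsto\ip{a,b}$. In particular, $\oo(X)$ is compatible with scalar extension. Note that for $p=2$ the form is alternating on $A^0$.

We now list pairs $\cc\subseteq\nn$. Here $t$ is an invertible operator of the form $\id+\gamma z$, and $\mf r$ is one of $0,\p,\q$.
\begin{enumerate}
\item[(i)] For $X,Y\in\{A^0,A\}$: $\cc$ consists of the operators of trace zero in $X\bt Y$, and $\nn=\{T\,|\,TX\subseteq X,\ T^*Y\subseteq Y\}$.
\item[(ii)] $\cc=\oo(A^0)$, and $\nn$ consists of all $T$ with $TA^0\subseteq A^0$ and $(T+T^*-c)A^0=0$ for some $c\in F$.
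\item[(iii)] $\cc=\oo(A^0)+\p$, and $\nn$ consists of all $T$ with $TA^0\subseteq A^0$ and $(T+T^*-c)A^0\subseteq F1$ for some $c\in F$; also the image of this pair under $*$.
\item[(iv)] $\cc$ is the span of all $t(a\wedge b)$ with $\ip{ta,b}=0$, and $\nn=\{T\,|\,Tt+tT^*\in Ft\}$. Thus $\cc$ is $\oo(A)$ formed with respect to $\ip{t^{-1}x,y}$.
\item[(v)] For $s(a)=\lambda a\bt1+\mu1\bt a$ with $n\lambda\mu=0$: $\cc=\g+s(A^0)$. Here $\nn=\g+s(A)+C$ if $\lambda\mu(\lambda+\mu)=0$, and $\nn=\cc+C$ otherwise.
\item[(vi)] For $p\mid n$: $\cc=\g+\p+\q$ and $\nn=\g+A\bt1+1\bt A+F\id$.
\item[(vii)] $\cc=t(\g+L_{A^0})t^{-1}$ and $\nn=t(L_A+R_A)t^{-1}$.
\end{enumerate}
The exceptional pairs are the following.
\begin{enumerate}
\item[(viii)] For $n=4$: $\cc=\mf s+\mf r$, and $\nn$ is its normalizer. Here $\mf s$ is the form of $\sll(6)$ defined in \eqref{sdef} below.
\item[(ix)] For $n=p=3$: $\cc=[\g,\g]+1\wedge A^0$ or $\cc=[\g,\g]+\p+\q$, and $\nn$ is its normalizer.
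\item[(x)] For $n=2$, $p=3$: $\cc=\g+M+\mf r$ and $\nn=\cc+Fz$, where $M$ is a $3$-dimensional $\g$-submodule of $A^0\vee A^0$.
\end{enumerate}
The normalizers in (viii), (ix) and the modules in (x) will be computed in the proofs.

In every case $\cc$ is an ideal of the Lie algebra $\nn$. In (ii)--(iv) this follows from \eqref{wedge}, and there $\nn$ is the full normalizer. Indeed, if $T$ normalizes $\oo(X)$, then it preserves $X=\oo(X)A$. By \eqref{wedge}, $a\cdot Sb=b\cdot Sa$ in the symmetric algebra of $A$ for all orthogonal $a,b\in X$, so $S$ is scalar on $X$. For (iii) use the symmetric algebra of $A/F1$. For (v) and (vi) use $[a\bt1,1\bt b]=na\bt b-\ip{a,b}z$ and the following formulas, valid for $s$ as in (v), $a\in A^0$ and $b\in A$:
\begin{equation}\label{ss}
[s(a),s(b)]=\tr(b)(\lambda^2a\bt1-\mu^21\bt a),\qquad [s(a),z]=n(\lambda a\bt1-\mu1\bt a).
\end{equation}

From now on $\h$ denotes a Lie subalgebra of $E$ containing $\g$.

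\subsection{Three lemmas}
The first lemma is a standard fact about orthogonal Lie algebras, in a form that includes characteristic $2$. For a space $W$ with a nondegenerate symmetric form, let $\co(W)=\{T\,|\,T+T^*\in F\id\}$.

\begin{lemma}\label{orth}
Let $m=\dim W$. Suppose that $p\ne2$ and $m\ge5$, or $p\ne2,3$ and $m=3$, or $p=2$, $m\ge8$ and the form is alternating. If an $\oo(W)$-submodule $M$ of $\End(W)$ contains $\oo(W)$, then $M\subseteq\co(W)$ or $M\supseteq\sll(W)$.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. For $m=3$, $\sll(W)/\oo(W)$ is the simple $\sll(2)$-module of highest weight $4$, and the claim follows. Let $m\ge5$, and take $T\in M$ with $S=T+T^*$ nonscalar. We first find $x\bt d\in M$ with $d\neq0$ isotropic and $x\in d^\perp\setminus Fd$.

If $p\ne2$, then $S\in M$. Choose an isotropic $d$ with $\ip{d,Sd}\ne0$ and a hyperbolic pair $x,y\in d^\perp$. Then
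$$\ad(d\wedge y)^2\ad(d\wedge x)^2S=4\ip{d,Sd}\,d\bt d.$$
Commuting with $x\wedge d'$, where $\ip{d,d'}=1$ and $\ip{x,d'}=0$, gives $x\vee d\in M$, and so $x\bt d\in M$. If $p=2$, choose orthogonal $x,d$ with $\ip{d,Sx}\ne0$. They are independent since $\ip{x,Sx}=0$. Take two mutually orthogonal hyperbolic pairs $v,v'$ and $y,y'$ in $\{x,d\}^\perp$. Commuting $T$ successively with $x\wedge v$, $x\wedge v'$, $d\wedge y$, $d\wedge y'$ gives $\ip{x,Td}x\bt d+\ip{d,Tx}d\bt x$. Modulo $\oo(W)$ this is $\ip{d,Sx}x\bt d$.

We have $(a\wedge b)x=a$ whenever $\ip{a,x}=0$ and $\ip{b,x}=1$. It follows that $x$ generates $d^\perp$ under $\oo(d^\perp)$. This Lie algebra kills $d$, so $d^\perp\bt d\subseteq M$. If $d'\in d^\perp\setminus Fd$ is isotropic, then $d\bt d'=d'\bt d+d\wedge d'\in M$, so the same conclusion holds for $d'$. Any two isotropic vectors are orthogonal to a common nonzero isotropic vector. Hence $d^\perp\bt d\subseteq M$ for all isotropic $d$. These spaces span $\sll(W)$, because only scalar operators have all isotropic vectors as eigenvectors.
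\end{proof}

In the next two lemmas $A=M_n(F)$ and $n\ge3$. We write $(ik|jl)=e_{ik}\bt e_{jl}$ and give this tensor the degree $\epsilon_i+\epsilon_j-\epsilon_k-\epsilon_l\in\mathbb Z^n$. For $n\ge4$ we call this degree \emph{generic} if the four indices are distinct. For $n=3$ the generic degrees are $\pm(2\epsilon_i-\epsilon_j-\epsilon_k)$ with $i,j,k$ distinct. The involutions
$$\sigma_1(ik|jl)=(jk|il),\qquad\sigma_2(ik|jl)=(il|jk)$$
commute with each other and with the action of $\g$. We also use freely the symmetries of $E$ induced by permuting indices and by transposing matrices.

\begin{lemma}\label{generic}
The homogeneous components of generic degree generate the $\g$-module $N^\perp$, the orthogonal complement of $N$ for the form $\ip{a\bt b,c\bt d}=\ip{a,c}\ip{b,d}$. Consequently, a $\g$-submodule of $E$ whose elements have no generic components lies in $N$.
\end{lemma}

\begin{proof}
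Let $P$ be the module they generate. It is graded and stable under all the above symmetries, and $P\subseteq N^\perp$. The natural surjection $A^4\to N$ is injective in nonzero degrees, so its kernel consists of scalar quadruples, and $\dim N=4n^2-2$. It suffices to show that $\dim E/P\le4n^2-2$. Different letters will denote different indices.

Applying matrix units to the generators, we find that $(ik|il)$, $(ik|jk)$ and $(ik|ik)$ lie in $P$. There remain the degrees $\epsilon_i-\epsilon_k$ and $0$. The module $P$ contains
$$e_{li}.(ik|il)=(lk|il)+(ik|ll)-(ik|ii),\qquad e_{lj}.(ik|jl)=(ik|ll)-(ik|jj).$$
By symmetry, in degree $\epsilon_i-\epsilon_k$ the space $E/P$ is spanned by $(ik|ll)$, $(ll|ik)$, $(il|lk)$, $(lk|il)$ for one fixed $l$. These degrees contribute at most $4n(n-1)$.

In degree $0$ put $f_{kl}=(kk|ll)$ and $g_{kl}=(kl|lk)$. The element
\begin{equation}\label{zero}
e_{ki}.e_{li}.(ik|il)=(ii|ii)+f_{kl}-f_{il}-f_{ki}+g_{lk}-g_{li}-g_{ik}
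\end{equation}
eliminates $(ii|ii)$. If $n\ge4$, then $P$ contains $e_{ki}.e_{lj}.(ik|jl)=f_{kl}-f_{il}-f_{kj}+f_{ij}$. A functional vanishing on these elements has the form $f_{ij}\mapsto\alpha_i+\beta_j$. So the $f_{ij}$ span at most $2n-1$ dimensions modulo $P$, and by $\sigma_2$ so do the $g_{ij}$. If $n=3$, antisymmetrizing \eqref{zero} in $k,l$ gives $\omega_f-\omega_g\in P$, where $\omega_f=\sum_{\pi\in S_3}\mathrm{sgn}(\pi)f_{\pi(1)\pi(2)}$ and similarly for $\omega_g$. Transposition gives $\omega_f+\omega_g\in P$, and $p\ne2$. In both cases degree $0$ contributes at most $4n-2$.
\end{proof}

For $n\ge4$ put $w=e_{13}\vee e_{24}-e_{14}\vee e_{23}$. Up to notation, the elements in (b)--(d) below are the highest weight vectors used in \cite{PD}.

\begin{lemma}\label{gen}
Each of the following conditions implies $\oo(A^0)\subseteq\h$:
\begin{enumerate}
\item[(a)] $p\ne2$ and $e_{ij}\wedge e_{jk}\in\h$ for all distinct $i,j,k$;
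\item[(b)] $p\ne2$ and $e_{12}\bt e_{12}\in\h$;
\item[(c)] $p\ne2$, $(n,p)\ne(3,3)$ and $e_{12}\wedge e_{13}\in\h$;
\item[(d)] $n\ge5$ and $w\in\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e_\alpha=e_{ij}$ for the root $\alpha=\epsilon_i-\epsilon_j$. It is enough to prove that
\begin{equation}\label{all}
e_\alpha\wedge e_\beta\in\h\quad\mbox{whenever }\beta\ne\pm\alpha.
\end{equation}
Indeed, applying $e_{-\alpha}$ then gives $[e_\alpha,e_{-\alpha}]\wedge e_\beta\in\h$, so $d\wedge e_\beta\in\h$ for all diagonal $d\in A^0$. Further,
\begin{align*}
[d\wedge e_\beta,e_{-\beta}\wedge d']&=d\wedge d'+\ip{d,d'}e_\beta\wedge e_{-\beta},\\
[e_\alpha\wedge e_\beta,e_{-\beta}\wedge e_{-\alpha}]&=e_\alpha\wedge e_{-\alpha}+e_\beta\wedge e_{-\beta}.
\end{align*}
All these elements together span $A^0\wedge A^0$ if $p\ne2$, and its hyperplane $\oo(A^0)$ if $p=2$.

For $n\ge4$, \eqref{all} holds as soon as all $e_{ij}\wedge e_{ik}$ with $i,j,k$ distinct lie in $\h$. Namely, $[e_{ij}\wedge e_{ik},e_{ki}\wedge e_{kl}]=e_{ij}\wedge e_{kl}$ for $l\ne i,k$, and $[e_{ij}\wedge e_{il},e_{li}\wedge e_{jk}]=e_{ij}\wedge e_{jk}$ for $l\ne i,j,k$.

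We will also \emph{move indices}. If $m$ does not occur in a tensor, then applying $e_{mi}$ or $e_{im}$ replaces a row or column index $i$ by $m$, up to sign. If $i$ occurs twice in the same role, we apply the matrix unit twice, which produces a factor $2$.

(a) We have $e_{12}.e_{12}.(e_{21}\wedge e_{13})=-2e_{12}\wedge e_{13}$. By symmetry all $e_{ij}\wedge e_{ik}$ and $e_{ji}\wedge e_{ki}$ lie in $\h$. This gives \eqref{all}, also for $n=3$.

(b) Moving indices, we get all $e_{ij}\bt e_{ij}$, and then all $e_{ij}\vee e_{ik}$. Since $[e_{ij}\vee e_{ik},e_{ki}\bt e_{ki}]=e_{ij}\wedge e_{ki}$, (a) applies.

(c) For $n\ge4$ move indices. For $n=3$ put $d_i=1-3e_{ii}$. From $\delta_{e_{ij}}=\sum_me_{im}\wedge e_{mj}$ we obtain
\begin{equation}\label{three}
e_{21}.(e_{12}\wedge e_{13})=\delta_{e_{13}}+d_1\wedge e_{13},
\end{equation}
$$e_{jk}.(d_i\wedge e_{ij})=-d_i\wedge e_{ik},\qquad e_{ki}.(d_i\wedge e_{ij})=-2d_k\wedge e_{kj}-3\delta_{e_{kj}}.$$
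So $\h$ contains all $d_i\wedge e_{ij}$, and also $[d_1\wedge e_{13},d_2\wedge e_{23}]=3e_{13}\wedge e_{23}$. The transposed argument now gives all $d_j\wedge e_{ij}$. Thus $d_1\wedge e_\alpha\in\h$ for every $\alpha$, and $[d_1\wedge e_\alpha,d_1\wedge e_\beta]=-6e_\alpha\wedge e_\beta$ gives \eqref{all}.

(d) Moving indices, we get $w'=e_{31}\vee e_{45}-e_{35}\vee e_{41}\in\h$. Now $[w,w']=e_{24}\wedge e_{45}+e_{23}\wedge e_{35}$, so $e_{14}.[w,w']=e_{24}\wedge e_{15}$. Moving indices again, we get all $e_{ij}\wedge e_{lk}$ with four distinct indices. Applying $e_{il}$ gives $e_{ij}\wedge e_{ik}$.
\end{proof}

\subsection{Main result}
We say that $\h$ is of a given type if $\cc\subseteq\h\subseteq\nn$ for a pair of that type. We consider in turn the cases where $\h\supseteq\oo(A^0)$, where $\h\subseteq N$, and where neither holds.

\begin{proposition}\label{big}
If $\oo(A^0)\subseteq\h$, then $\h$ is of one of the types {\rm (i)--(iv), (x)}.
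\end{proposition}

\begin{proof}
Assume first that $(n,p)\ne(2,3)$. Let $W=A^0$ if $p\nmid n$, and let $W$ be a complement of $F1$ in $A^0$ otherwise. Then $A=W\oplus Z$, where $Z=W^\perp$ contains $1$ and has dimension $1$ or $2$, respectively. Put
$$E_0=W\bt W+Z\bt Z,\qquad E_1=Z\bt W+W\bt Z.$$
The $\oo(W)$-module $E_1$ is a sum of copies of the absolutely simple module $W$. By \eqref{wedge} and Lemma \ref{orth}, the only nontrivial composition factor of $E_0/\oo(W)$ is $\sll(W)/(\sll(W)\cap\co(W))$, whose dimension exceeds $\dim W$. Therefore $\h=\h_0\oplus\h_1$ with $\h_i\subseteq E_i$. Moreover, there is a subspace $\Sigma\subseteq Z\oplus Z$ such that $\h_1$ is spanned by the operators
$$\sigma(v)=x\bt v-v\bt y,\qquad \sigma=(x,y)\in\Sigma,\ v\in W.$$
If $p\mid n$, then $(1,1)\in\Sigma$. For $\sigma'=(x',y')$ we have
\begin{equation}\label{odd}
[\sigma(v),\sigma'(v')]=\ip{x,y'}v'\bt v-\ip{x',y}v\bt v'+\ip{v,v'}(x'\bt y-x\bt y').
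\end{equation}
Let $\h_W$ be the projection of $\h_0$ to $W\bt W$.

Suppose that $\h_W\not\subseteq\co(W)$. Lemma \ref{orth}, applied to $\h_W$ and then to $\oo(W)+[\oo(W),\h_W]\subseteq\h$, gives $\sll(W)\subseteq\h$. As $W$ is not self-dual for $\sll(W)$, we get $\Sigma=\Sigma_1\oplus\Sigma_2$ with $\Sigma_i\subseteq Z$. Each of $X=W+\Sigma_1$ and $Y=W+\Sigma_2$ equals $A^0$ or $A$. By \eqref{odd}, $\h$ contains all operators of trace zero in $X\bt Y$. Since $\h_0$ normalizes $\h_1$, $\h$ is of type (i).

Suppose that $\h_W\subseteq\co(W)$. Then $\h_0$ normalizes $\oo(W)$ and $\h_1$, so the Lie algebra $\cc$ which they generate is an ideal of $\h$. By \eqref{odd}, $\Sigma$ is totally isotropic for the nondegenerate alternating form $\ip{x,y'}-\ip{x',y}$. If $p\nmid n$, then $\Sigma$ is $0$, $F(0,1)$, $F(1,0)$, or a graph $\{(ty,y)\,|\,y\in Z\}$ with $t=\id+\gamma z$ invertible. If $p\mid n$, then $\tr x=\tr y$ on $\Sigma$, so $\Sigma$ is $F(1,1)$, $F1\oplus F1$, or such a graph. For a graph, \eqref{odd} shows that $\cc$ is as in (iv). In the other cases it is as in (ii) or (iii). In all of them $\nn$ is the normalizer of $\cc$, so $\h\subseteq\nn$.

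Finally, let $(n,p)=(2,3)$, so that $\g=\oo(W)$. Over a splitting field identify $W\vee W$ with the space of quadratic polynomials in the standard basis $e,h,f$ of $\sll(2)$. Put
$$\omega=h^2+ef,\qquad v_+=\lambda e^2+\mu fh,\qquad v_-=\lambda eh-\mu f^2.$$
Then $\omega$ spans the scalar operators, and $f.v_+=v_-$, $e.v_-=v_+$, $e.v_+=\mu\omega$, $f.v_-=-\lambda\omega$. Every vector of nonzero weight is some $v_\pm$, and every vector of weight $0$ outside $F\omega$ generates $W\vee W$. Thus the proper submodules are $0$, $F\omega$, the modules $Fv_++Fv_-+F\omega$ for $(\lambda:\mu)\in\mathbb P^1$, and their sum, which is the trace zero part.

In particular $W$ is not a composition factor of $W\vee W$, and the preceding arguments apply unless $\h_W=\g+M$ with $\dim M=3$. In that case $M=[\g,M]\subseteq\h$, and \eqref{odd} still gives $\dim\Sigma\le1$. Commuting with $\id_W\in M$ shows that $(x,y)\in\Sigma$ implies $(x,-y)\in\Sigma$. Hence $\h_1\in\{0,\p,\q\}$ and $\h$ is of type (x). Conversely, $\g+M$ is a Lie algebra because $[W\vee W,W\vee W]\subseteq\g$.
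\end{proof}

For $s=(\alpha,\lambda,\mu)\in F^3$ write $s(a)=\alpha L_a+\lambda a\bt1+\mu1\bt a$, and let
$$\mathcal S=\{s\in F^3\,|\,s(A^0)\subseteq\h\}.$$

\begin{proposition}\label{small}
If $n\ge3$ and $\h\subseteq N$, then $\h$ is of one of the types {\rm (v)--(vii)}.
\end{proposition}

\begin{proof}
The associative algebra generated by $\g$ contains $A^0\bt A^0$. Indeed, over a splitting field it contains $\delta_{e_{31}}\delta_{e_{11}}\delta_{e_{22}}=-e_{32}\bt e_{21}$, and each off-diagonal matrix unit generates the $\g$-module $A^0$. The preimage of $\h$ under $F^3\otimes A\to N$, $s\otimes a\mapsto s(a)$, is therefore stable under $A^0\bt A^0$ acting on the second factor. So it lies in $\mathcal S\otimes A+F^3\otimes1$, and
$$\g+\mathcal S(A^0)\subseteq\h\subseteq\g+\mathcal S(A)+C.$$
Put $B(s,s')=\alpha\mu'+\lambda\alpha'+n\lambda\mu'$. A direct computation gives
$$[s(a),s'(b)]\equiv B(s,s')\,a\bt b-B(s',s)\,b\bt a\pmod N.$$
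Taking $a=e_{12}$ and $b=e_{13}$ over a splitting field, we see that $B$ vanishes on $\mathcal S\times\mathcal S$.

Suppose that $s=(1,\lambda,\mu)\in\mathcal S$. The condition $B(s,s)=0$ says that $t=\id+\mu z$ has inverse $\id+\lambda z$, and then $s(a)=tL_at^{-1}$ for $a\in A^0$. Conjugation by $t$ preserves $\g$ and $N$, so we may assume that $s=(1,0,0)$. Now $B(s,s')=B(s',s)=0$ forces $\mathcal S=Fs$. Thus $\h\subseteq L_A+R_A+Fz$. Since $[z,L_a]=1\wedge a$ and $(0,-1,1)\notin\mathcal S$, in fact $\h\subseteq L_A+R_A$. This is type (vii).

Otherwise $\alpha=0$ on $\mathcal S$, and $B(s,s')=n\lambda\mu'$. If $\dim\mathcal S=2$, we get type (vi). If $\mathcal S=Fs$, possibly with $s=0$, we get type (v). Indeed, if $\h\not\subseteq\g+s(A^0)+C$, then \eqref{ss} yields $(0,\lambda^2,-\mu^2)\in\mathcal S$, that is, $\lambda\mu(\lambda+\mu)=0$.
\end{proof}

For $n=4$ let $E^-$ be the span of the operators $x\mapsto axa-\tr(ax)a$, $a\in A$, and define
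\begin{equation}\label{sdef}
\mf s=\g+(E^-\cap N^\perp).
\end{equation}
We shall see that this is a form of $\sll(6)$ acting on $\Lambda^2F^6$. The corresponding inclusion of groups is classical; cf.\ \cite{PD,GG}.

\begin{proposition}\label{middle}
If $n\ge3$, $\h\not\subseteq N$ and $\oo(A^0)\not\subseteq\h$, then $\h$ is of type {\rm (viii)} or {\rm (ix)}.
\end{proposition}

\begin{proof}
The hypotheses and the conclusion are unaffected by scalar extension, so let $F$ be algebraically closed and $A=M_n(F)$. The action of the diagonal matrices shows that $\h$ is graded by the degrees taken modulo $p$.

Assume first that $(n,p)\ne(3,3)$. Then $\h$ contains the generic components of its elements. For $p\ne2$ this is because a generic degree is congruent to no other degree of $E$. For $p=2$ its class consists of the six generic degrees with the same support. These are separated by the operators $T\mapsto e_{im}.e_{mi}.T$ with $m$ outside the support, which project onto the tensors having $i$ as a row index. By Lemma \ref{generic}, $\h$ thus contains a nonzero element of generic degree.

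If $n=3$, we may assume that it lies in the span of $(12|13)$ and $(13|12)$. On this span $T\mapsto e_{23}.e_{32}.T$ is $1+\sigma_2$. So $\h$ contains $e_{12}\wedge e_{13}$ or $e_{12}\vee e_{13}$, and in the latter case also $e_{32}.(e_{12}\vee e_{13})=-2e_{12}\bt e_{12}$. This contradicts Lemma \ref{gen}.

Let $n\ge4$. The component of degree $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$ is the regular representation of the four-group generated by $\sigma_1,\sigma_2$. On it, $T\mapsto e_{21}.e_{12}.T$ is $1+\sigma_1$ and $T\mapsto e_{34}.e_{43}.T$ is $1+\sigma_2$. So $\h$ meets it in a subrepresentation. If $p=2$, every nonzero subrepresentation contains $w$. If $p\ne2$, a subrepresentation is spanned by some of the four vectors
$$w_{\pm\pm}=(1\pm\sigma_1)(1\pm\sigma_2)(13|24),$$
where $w_{--}=w$. We have $e_{12}.w_{+-}=2e_{13}\wedge e_{14}$, $e_{43}.w_{-+}=-2e_{13}\wedge e_{23}$ and $e_{43}.e_{12}.w_{++}=-4e_{13}\bt e_{13}$. By Lemma \ref{gen} we conclude that $n=4$, and that each generic component of $\h$ is zero or spanned by a permuted copy of $w$.

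\smallskip
\emph{The case $n=4$.} Since $\sigma_2(a\bt b)=L_aR_b$, the space $E^-$ is the common $(-1)$-eigenspace of $\sigma_1$ and $\sigma_2$. It has dimension $36$, and $\dim(E^-\cap N)=16$. Applying Lemma \ref{generic} to the projections of $\h$ to the other three eigenspaces, we get $\h\subseteq N+E^-$. The same lemma shows that $E^-\cap N^\perp$ is generated by the six permuted copies of $w$.

Let $V=\Lambda^2F^4$, with its natural symmetric form. The identifications $A^0\cong\oo(V)\cong\Lambda^2V$ give an embedding $\rho:\gl(V)\to A^0\bt A^0$ with $\rho(\oo(V))=\g$. Denote its image by $\hat{\mf s}$. Its generic components are spanned by the $\rho(v\bt v)$, where $v$ runs through the six basic bivectors. For $v=e_1\wedge e_2$ this element is killed by $e_{12}$ and $e_{43}$, so it is a multiple of $w$. By Lemma \ref{orth}, $\g$ and any one copy of $w$ generate the module $\rho(\sll(V))$. Hence $\mf s=\rho(\sll(V))\subseteq\h$. Lemma \ref{orth} also gives $\rho^{-1}(N)\subseteq\co(V)$, so the image of $\hat{\mf s}$ in $E/N$ has dimension at least $20$. As before $\hat{\mf s}\subseteq N+E^-$, and so $N+E^-=N+\hat{\mf s}$.

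The module $(N+\hat{\mf s})/\mf s$ is the sum of an image of $F^3\otimes A^0$ and the trivial module $(\hat{\mf s}+C)/\mf s$. Since $A^0$ is simple,
$$\h=\mathcal S(A^0)+\bigl(\h\cap(\hat{\mf s}+C)\bigr).$$
For $s\in\mathcal S$ we have $[s(e_{12}),w]=-\alpha e_{13}\wedge e_{14}$, so $\alpha=0$. For $s,s'\in\mathcal S$, the element
$$[s(e_{13}),s'(e_{24})]=4\lambda\mu'(13|24)-4\lambda'\mu(24|13)$$
must be a multiple of $w$, so $\lambda\mu'=0$. Thus $\mf r=\mathcal S(A^0)$ is $0$, $\p$ or $\q$, and $\mf s+\mf r$ is an ideal of $\h$. This is type (viii). Applied to the normalizer itself, the argument gives $\nn=\hat{\mf s}+\mf r+Fz$.

\smallskip
\emph{The case $n=p=3$.} Let $W$ be spanned by the $e_\alpha$ and $d=e_{11}-e_{22}$, and identify it with $A^0/F1$. Let $\mathcal P$ be the stabilizer of the flag $F1\subseteq A^0$. The natural map $\mathcal P\to\End(W)$ has kernel $A\bt1+1\bt A$. Denote the image of $\h\cap\mathcal P$ by $\bar\h$. Put
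$$\cc_1=[\g,\g]+1\wedge A^0,\qquad\cc_2=[\g,\g]+\p+\q.$$
Let $G$ be the span of $\g$, $1\wedge A^0$ and the six elements $e_{ij}\wedge e_{ik}$, $e_{ji}\wedge e_{ki}$. In \eqref{three} we now have $d_1=1$, and the off-diagonal matrix units other than $e_{21},e_{31}$ kill $e_{12}\wedge e_{13}$. Hence $G$ is a $\g$-module normalizing $\cc_1$ and $\cc_2$. Its image $\bar G\subseteq\oo(W)$ has dimension $14$. (It is the well-known derivation algebra of $\mf{psl}(3)$, of type $G_2$.)

The restricted simple modules of $[\g,\g]\cong\mf{psl}(3)$ have dimensions $1$, $7$ and $27$, the last being the Steinberg module. So the nontrivial $7$-dimensional module $\oo(W)/\bar G$ is simple. The trace zero part of $W\vee W$ is the Steinberg module, as its dimension and its highest weight for $SL(3)$ show.

We claim that $\bar\h\subseteq\bar G+F\id$. Otherwise either $\bar\h$ contains the Steinberg module, and hence its commutator space $\oo(W)$, or $[\g,\bar\h]\subseteq\oo(W)$ maps onto $\oo(W)/\bar G$. In both cases $\bar\h$ contains the components of $\oo(W)$ whose degrees are roots. So $\h$ contains an element
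$$T=e_{12}\wedge e_{23}+\lambda e_{13}\bt1+\mu1\bt e_{13},$$
and similar lifts of $d\wedge e_{13}$ and $d\wedge e_{31}$. The commutator of the latter two is $T'=e_{13}\wedge e_{31}+\zeta$, where $\zeta\in\p+\q$ has degree $0$. Then $T-[T',T]=e_{12}\wedge e_{23}$ lies in $\h$. The same holds after permuting indices, contrary to Lemma \ref{gen}(a). This proves the claim.

By Lemma \ref{generic}, up to transposition $\h$ contains a nonzero combination of the $(ij|ik)$ with $i,j,k$ distinct. By the claim it is skew, and we may assume that it involves $e_{12}\wedge e_{13}$. Applying $e_{21}$, which kills the other two terms, we get $1\wedge e_{13}\in\h$ from \eqref{three}. Hence $\cc_1\subseteq\h$.

Next, $\h\subseteq\mathcal P$. To see this, take an isotropic $e\in W^\perp$ with $\tr e=1$, and give $1,W,e$ the degrees $1,0,-1$. Then $\mathcal P$ is the nonnegative part of $E$. Suppose that $\h\not\subseteq\mathcal P$. Since $[e\bt e,1\wedge v]=e\vee v$, some element of $\h$ has lowest term of degree $-1$. Such terms, together with $0$, form a $\g$-submodule of $W\oplus W$. So for some $(\lambda,\mu)\ne0$ they include all $\lambda e\bt v-\mu v\bt e$, $v\in W$. Commuting with $1\wedge v'$ and using \eqref{odd}, we get $\lambda v'\bt v-\mu v\bt v'\in\bar\h$ for all $v,v'\in W$. Then $\dim\bar\h\ge21$, contradicting the claim.

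Thus $\h\subseteq\nn_2:=G+A\bt1+1\bt A+F\id$, and this space normalizes $\cc_2$. Since $\cc_2/\cc_1\cong A^0$, the ideal $\h\cap\cc_2$ of $\h$ is $\cc_1$, $\cc_1+Fz$ or $\cc_2$. The derived algebra of $\cc_1+Fz$ is $\cc_1$. So $\cc_1$ or $\cc_2$ is an ideal of $\h$, which is type (ix). It follows also that the normalizer of $\cc_2$ is $\nn_2$. That of $\cc_1$ is $G+1\wedge A+C$, since $a\bt1$ normalizes $\cc_1$ only for $a\in F1$.
\end{proof}

For $n=2$ we have $\g=\oo(A^0)$. The three propositions therefore cover all cases, and we have proved the main result of this section.

\begin{theorem}\label{main}
Let $A$ be a central simple algebra of degree $n\ge2$ over a field $F$, with $n\ge5$ if {\rm char}$(F)=2$. The Lie subalgebras of $\End_F(A)$ containing $\g$ are precisely the subspaces $\h$ such that, for one of the pairs {\rm (i)--(x)},
$$\g+\cc\subseteq\h\subseteq\nn$$
and $\h/\cc$ is a subalgebra of $\nn/\cc$. In particular, for $n\ge5$ the pairs {\rm (i)--(vii)} suffice over every field.
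\end{theorem}

The quotients $\nn/\cc$ can be read off from the list. If $p\nmid2n$, they are abelian of dimension at most $2$, so every intermediate subspace is a Lie algebra. For $n\ge5$ and $F$ algebraically closed of characteristic $0$ this is the list of \cite{BS}, whose family $\g+W(\lambda)$ is (vii). If $p$ is odd and divides $n$, the quotients have dimension at most $3$, except in (ix), where the dimension is $10$. For $p=2$ they are larger in (ii)--(iv), because $\nn$ then contains all $a\bt a$ with $a\in A^0$.

\subsection{The three remaining cases}\label{sharp}
The restriction in characteristic $2$ cannot be dropped without enlarging the list.

\begin{proposition}
Let $p=2$, $n\in\{2,3,4\}$ and $A=M_n(F)$. Then some Lie algebra containing $\g$ is of none of the types {\rm (i)--(vii)}.
\end{proposition}

\begin{proof}
For $n=2$ take the stabilizer of the Lie ideal $F1+Fe_{12}$. It has dimension $12$ and preserves neither $F1$ nor $A^0$, which excludes every type.

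For $n=3$ let $d=e_{22}+e_{33}$ and $X=Fe_{12}+Fe_{13}+Fd$. This space is totally isotropic and stable under all $\delta_{e_{ij}}$ except $\delta_{e_{21}}$ and $\delta_{e_{31}}$. We have \eqref{three} with $d_1=d$, and
$$e_{21}.(d\wedge e_{13})=\delta_{e_{23}},\qquad e_{21}.(d\wedge e_{12})=\delta_{e_{33}}+\id+z.$$
Similar formulas hold for $e_{31}$. So $\g+X\wedge X+F(\id+z)$ is a Lie algebra. For $n=4$, the formula $e_{31}.w=\delta_{e_{24}}+1\wedge e_{24}$ and its analogues for $e_{32},e_{41},e_{42}$ show in the same way that $\g+1\wedge A^0+Fw$ is a Lie algebra. Neither of these two algebras lies in $N$, and both are too small to contain $\oo(A^0)$.
\end{proof}

\section{Infinite dimensional algebras}

\subsection{Preliminaries}
In this section we assume that
\begin{itemize}
\item $F$ is a field with char$(F)\ne2,3$,
\item $A$ is an infinite dimensional simple unital algebra with center $F1$.
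\end{itemize}
Now $E=L_AR_A$ denotes the multiplication algebra of $A$. It is isomorphic to $A\otimes A^{opp}$, hence central simple. As a vector space we identify it with $A\otimes A$ via $y\otimes z=L_yR_z$. The flip $(y\otimes z)^*=z\otimes y$ is an involution of $E$. Let $K$ and $H$ be its spaces of skew and of symmetric elements, and let $N=L_A+R_A$.

Since $L_yR_z=L_{yz}-L_y\delta_z$, the left ideal $E\g$ is the annihilator of $1$ in the simple $E$-module $A$ (cf.\ \cite{SS}). Thus $\g E=(E\g)^*$ is a maximal right ideal, and $T\g E\subseteq\g E$ if and only if $T^*(1)\in F1$.

We need three classical facts.
\begin{enumerate}
\item[(F1)] Suppose that a multilinear generalized polynomial $\sum c_0x_{\pi(1)}c_1\cdots x_{\pi(m)}c_m$ vanishes on an infinite dimensional central simple algebra. Then, for each permutation $\pi$, the sum of the corresponding tensors $c_0\otimes\cdots\otimes c_m$ is zero. The same holds if each variable ranges only over the symmetric or only over the skew elements of an involution. This is Martindale's theorem and its version with involution \cite[Chapter 6]{BMM}.
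\item[(F2)] Every noncentral Lie ideal of $A$ contains $[A,A]$, and $[A,A]$ generates $A$ as an algebra \cite[Chapter 1]{Her}.
\item[(F3)] For every $d$ there is $a\in A$ such that $1,a,\dots,a^d$ are linearly independent. Otherwise $A$ would satisfy a polynomial identity, contrary to (F1).
\end{enumerate}
We apply (F1) to $A$ and to $E$. It also applies to identities with values in $A\otimes A$, on replacing $y\otimes z$ by $yxz$ with a new variable $x$.

The symmetric tensors form a subalgebra of the \emph{algebra} $A\otimes A$. With this product, which is not that of $E$, we denote it by $\mathcal H$. Left and right multiplication make $A\otimes A$ a module over $Q=\mathcal H\otimes\mathcal H^{opp}$.

\begin{lemma}\label{bim}
The algebra $\mathcal H$ is central simple, and the only $Q$-submodules of $A\otimes A$ are $0$, $K$, $H$ and $A\otimes A$.
\end{lemma}

\begin{proof}
Let $B=A\otimes A$ and let $\tau$ be the flip automorphism. By (F1), no nonzero $b\in B$ satisfies $b(x\otimes1)=(1\otimes x)b$ for all $x$. So $B$ and $B\tau$ are nonisomorphic simple $B$-bimodules, and the skew group algebra $B\oplus B\tau$ is simple. Its Peirce decomposition for the idempotents $(1\pm\tau)/2$ shows that $H$ and $K$ are simple $\mathcal H$-bimodules. Again by (F1), only scalars commute with all $x\otimes1+1\otimes x$. Hence $\mathcal H$ is central, and the two bimodules are not isomorphic.
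\end{proof}

We fix $a\in A$ as in (F3), with $d$ sufficiently large. This makes sense because the exponent $k$ and the finitely many polynomials constructed below do not depend on $a$.

\subsection{Submodules of the multiplication algebra}
Let $\lambda(c)$ and $\rho(c)$ be the copies of $c\otimes1+1\otimes c$ in the first and the second factor of $Q$. Then $\ad\delta_c$ acts on $E$ as $\lambda(c)-\rho(c)$. Let $U$ be the unital subalgebra of $Q$ generated by all these differences. Let $a_1,a_2$ denote $a\otimes1$, $1\otimes a$ acting from the left, and $b_1,b_2$ the same elements acting from the right. Put
$$s_1=a_1+a_2,\quad s_2=a_1a_2,\quad t_1=b_1+b_2,\quad t_2=b_1b_2,\quad r=\prod_{i,j}(a_i-b_j).$$
These are commuting elements of $Q$. The next lemma takes the place of weight theory. Its first step is an analogue, for the tensor square, of a result of T.~and V.~Shulman \cite{SS} on singly generated algebras.

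\begin{lemma}\label{corner}
There is an even integer $k>0$, independent of $a$, such that $r^kQr^k\subseteq U$.
\end{lemma}

\begin{proof}
Define $h_j$ by $\sum h_jX^j=(1-t_1X+t_2X^2)/(1-s_1X+s_2X^2)$. By Newton's identities, $h_1,\dots,h_4$ are polynomials over $\mathbb Z[1/6]$ in the elements $\lambda(a^j)-\rho(a^j)$. The classical determinantal formula for the resultant, and Cramer's rule applied to $h_j=s_1h_{j-1}-s_2h_{j-2}$ for $j=3,4$, give
$$r=h_2^2-h_1h_3,\qquad rs_1=h_2h_3-h_1h_4,\qquad rs_2=h_3^2-h_2h_4.$$
So $r$, $rs_1$, $rs_2$ lie in $U$, and by symmetry so do $rt_1$, $rt_2$.

Call a set $\mathcal X\subseteq Q$ \emph{admissible} if $r^j\mathcal Xr^j\subseteq U$ for some $j$, and hence for all larger $j$. This property is preserved by linear spans, by finite sums, and by multiplication by a fixed polynomial in $s_1,s_2,t_1,t_2$.

The formulas for $r$ and $rs_1=r\lambda(a)$ are polynomial identities in $a$. Replace $a$ by $a+Xc$ and take the coefficient of $X$. This gives $r\lambda(c)+r'\lambda(a)\in U$ with $r'\in U$. Multiplying on the right by $r$ and using $\lambda(a)r\in U$, we obtain
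\begin{equation}\label{polar}
r\lambda(c)r\in U\qquad\mbox{for all }c\in A.
\end{equation}

Write $\{c,c'\}=c\otimes c'+c'\otimes c$ in the first factor of $Q$, and extend this notation bilinearly over $F[t_1,t_2]$. Since $\{c,a^{j+1}\}=s_1\{c,a^j\}-\{ac,a^j\}$, each set $\{A,a^j\}$ is admissible. With $q=(a^2-t_1a+t_2)^2$ we have $r^2=q\otimes q$, and so
$$\lambda(c)r^2\lambda(c')=\{cqc',q\}+\{cq,qc'\}.$$
By \eqref{polar}, the left-hand sides form an admissible set. Hence the set of all $\{cq,qc'\}$ is admissible. Then so is the set of all $\{qcq,qc'q\}=r^2\{c,c'\}r^2$. Thus $\mathcal H$ is admissible, and by symmetry so is $\mathcal H^{opp}$. Let $k$ be an even exponent that works for both. Nothing about $a$ has been used so far.

Now $r^k(\mathcal Hr^{2k}yr^{2k}\mathcal H)r^k\subseteq U$ for every $y\in\mathcal H^{opp}$. Write $r^{2k}yr^{2k}=\sum m\otimes y_m$, where $m$ runs through the monomials in $s_1,s_2$ of degree at most $8k$. These are linearly independent by the choice of $a$, and $y_m=y$ for $m=s_2^{8k}$. Since $\mathcal H$ is central simple, the Artin--Whaples theorem shows that $\mathcal Hr^{2k}yr^{2k}\mathcal H$ contains $\mathcal H\otimes y$.
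\end{proof}

\begin{lemma}\label{sub}
Let $M$ be a $\g$-submodule of $E$.
\begin{enumerate}
\item[(a)] If $r^kM\not\subseteq H$, then $r^kK\subseteq M$. If $r^kM\not\subseteq K$, then $r^kH\subseteq M$.
\item[(b)] If $r^kM=0$, then $M\subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $r^k(Qr^kM)\subseteq M$ by Lemma \ref{corner}. Apply Lemma \ref{bim}.

(b) For $T=\sum y_i\otimes z_i\in M$ we have the identity $r^k\ad\delta_{x_1}\cdots\ad\delta_{x_4}(T)=0$. Consider the terms having $x_1,x_2$ in this order in the first factor, and $x_3,x_4$ in this order in the second. They add up to
$$r^k\sum x_1[x_2,y_i]\otimes x_3[x_4,z_i].$$
The coefficients to the left of $x_1$ and $x_3$ are powers of $a$, and the leading term of $r^k$ in $a_1,a_2$ is $(a_1a_2)^{2k}$. So (F1) gives $\sum(1\otimes y_i-y_i\otimes1)\otimes(1\otimes z_i-z_i\otimes1)=0$. This means that $T$ vanishes in $(A/F1)\otimes(A/F1)$, that is, $T\in N$.
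\end{proof}

\subsection{An elimination argument}
Unless stated otherwise, products are now taken in $E$. Put
$$u=\delta_a^k=u^*,\qquad E'=uEu,\qquad K'=uKu,\qquad H'=uHu.$$
The maps $\xi=\ad L_a$ and $\xi'=-\ad R_a$ are commuting derivations of $E'$, and $(\xi T)^*=\xi'(T^*)$. Hence symmetric polynomials in $\xi,\xi'$ preserve $K'$ and $H'$. With $\theta=(\xi\xi')^k$, the action of $r^k$ on $E$ is
$$r^kT=\theta(uTu).$$
In particular $r^kH=\theta(H')$ and $r^kK=\theta(K')$. We denote the latter space by $V$.

We consider multilinear noncommutative polynomials $g$ in variables $x_i$, each of which ranges over $K'$ or over $H'$. We view $g$ as a linear map on the tensor product of these spaces. Let $\xi_i,\xi_i'$ act on the $i$-th factor, and let $\Lambda$ be the ring of polynomials that are symmetric in each pair $\xi_i,\xi'_i$. Then $\Lambda$ acts on the tensor product, so $g\circ\varphi$ is defined for $\varphi\in\Lambda$. Those $\varphi$ for which $g\circ\varphi$ takes values in a given subspace form an ideal of $\Lambda$. For a nonempty set $J$ of indices put
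$$\nu_J=\prod\Bigl(\sum_{i\in J}\eta_i\Bigr)^k\in\Lambda,$$
the product being taken over all choices $\eta_i\in\{\xi_i,\xi_i'\}$. We make three observations.
\begin{enumerate}
\item[(O1)] If $J$ indexes the variables of $g$, then $g\circ\nu_J$ takes values in $\theta(E')$. This holds because $\xi,\xi'$ are derivations and $(\sum\xi_i)^k(\sum\xi'_i)^k$ divides $\nu_J$. If $g$ is skew-valued, the values lie in $V$.
\item[(O2)] If $g$ and $\varphi$ are nonzero and independent of $a$, then some value $T$ of $g\circ\varphi$ satisfies $r^kT\ne0$, and in particular $uTu\ne0$. Indeed, write $x_i=uy_iu$ for $i=1,\dots,m$, and regard $r^k(g\circ\varphi)$ as a generalized polynomial in the $y_i$. The coefficient tensor belonging to a monomial of $g$ is a polynomial in $m+1$ copies of $L_a,R_a$. This polynomial is nonzero, since the $\xi_i,\xi'_i$ become differences of consecutive copies. By the choice of $a$ the tensor is nonzero, and (F1) applies.
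\item[(O3)] Let an ideal of $\Lambda$ contain three elements $c_j\psi_j(\xi_0)\psi_j(\xi_0')$, $j=1,2,3$. Suppose that $c_j\ne0$, that the monic polynomials $\psi_j$ have pairwise disjoint sets of roots, and that $c_j$ and the coefficients of $\psi_j$ do not involve $\xi_0,\xi'_0$. Then the ideal contains a nonzero element not involving $\xi_0,\xi'_0$. Indeed, two values $\xi_0,\xi_0'$ cannot meet three disjoint sets. Apply the Nullstellensatz in the variables $\xi_0+\xi'_0$ and $\xi_0\xi'_0$, over the fraction field of the remaining variables.
\end{enumerate}
Any product of polynomials $\nu_J$ has the form $c\,\psi(\xi_0)\psi(\xi_0')$. The roots of $\psi$ are the sums $-\sum_{i\in J\setminus\{0\}}\eta_i$, for those $J$ in the product that contain $0$.

\begin{lemma}\label{elim}
\begin{enumerate}
\item[(a)] $V$ generates $E'$ as an associative algebra.
\item[(b)] Let $\mf m$ be $K'$ or $E'$, and let $\h$ be a Lie subalgebra of $E$ containing $\theta(\mf m)$. Then there is $T\in\h\cap K'$ with $[T,\mf m]\subseteq\h$ and $r^kT\ne0$.
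\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be the algebra generated by $V$. For skew $x_1,\dots,x_4$ and $f=[x_1x_2,x_3x_4]$ we use two identities familiar from Herstein's work \cite{Her}:
\begin{align*}
fy&=[x_1x_2,x_3x_4y]-x_3x_4[x_1x_2,y],\\
[x_1x_2,y]&=x_1(x_2y+y^*x_2)-(x_1y^*+yx_1)x_2.
\end{align*}
They express $fy$ as a sum of products of skew factors. In each product, the factor containing $y$ also contains $x_1$ or $x_2$.

Let $f_1,f_2,f_3$ be copies of $f$ in three disjoint blocks of skew variables. Let $g=f_1f_2f_3x_0$, where $x_0$ is symmetric or skew. For $j=1,2,3$, apply the identities to $f_j$ and to the part of $g$ on its right. This writes $g$ as a sum of products of skew-valued multilinear polynomials. In each product, the factor containing $x_0$ involves a variable from block $j$ and none from the earlier blocks. By (O1), there is a product $\Phi_j$ of polynomials $\nu_J$ such that $g\circ\Phi_j$ takes values in $B$. The three sets of roots are disjoint, since $j$ is the first block occurring in a root that comes from $\Phi_j$.

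Apply (O3) for both kinds of $x_0$, and multiply the two resulting polynomials. We get $\varphi\ne0$ such that $TE'\subseteq B$ for every value $T$ of $(f_1f_2f_3)\circ\varphi$. As $B^*=B$, we have $E'T_1^*T_2E'\subseteq B$ for any two such values. By (O2) we may choose them with $uT_1^*T_2u\ne0$. Then $E'T_1^*T_2E'=E'$, because $E$ is simple.

(b) Let $g=[[x_1,x_2],x_0]$, with $x_1,x_2$ skew and $x_0\in\mf m$ skew or symmetric. By (O1), $g\circ\Phi$ takes values in $\h$ when $\Phi$ is one of
$$\nu_{\{0,1,2\}},\qquad\nu_{\{0\}}\nu_{\{1\}}\nu_{\{2\}},\qquad\nu_{\{1\}}\nu_{\{2\}}\nu_{\{0,1\}}\nu_{\{0,2\}}.$$
For the last one use $g=[x_1,[x_2,x_0]]-[x_2,[x_1,x_0]]$. By (O3), there is $\varphi\ne0$ such that $[T,\mf m]\subseteq\h$ for every value $T$ of $[x_1,x_2]\circ\varphi$. After multiplying $\varphi$ by $\nu_{\{1,2\}}$, these values lie in $V\subseteq\h$. Now use (O2).
\end{proof}

\subsection{Main result}
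In finite dimension one has $\g E=A^0\bt A$. So (b) and (c) below are the counterparts of the pairs (i), and of (ii) and (iv), respectively.

\begin{theorem}\label{inf}
Let $A$ be an infinite dimensional central simple algebra over a field of characteristic not $2$ or $3$, and let $E$ be its multiplication algebra. If $\h$ is a Lie subalgebra of $E$ containing $\g$, then one of the following holds:
\begin{enumerate}
\item[(a)] $\h=\g+L_I$ for a Lie ideal $I$ of $A$;
\item[(b)] for some $Y,Z\in\{\g E,E\}$ and $\mf l=YZ^*$,
$$[\mf l,\mf l]\subseteq\h\subseteq\{T\in E\,|\,TY\subseteq Y,\ T^*Z\subseteq Z\};$$
\item[(c)] for some $Y\in\{\g E,E\}$ and $\mf l=K\cap YY^*$,
$$[\mf l,\mf l]\subseteq\h\subseteq\{T\in K+F\id\,|\,TY\subseteq Y\}.$$
\end{enumerate}
In {\rm (b)} and {\rm (c)} the Lie algebra on the left is an ideal of the one on the right.
\end{theorem}

\begin{proof}
The last assertion is immediate. If $\h\subseteq N$, then (a) holds with $I=\{c\,|\,L_c\in\h\}$. So let $\h\not\subseteq N$. We first show that there are two cases, corresponding to (b) and (c). We then construct $Y$ and $Z$ working modulo $E'$, and finally remove this error term.

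\smallskip
\emph{Step 1: $V\subseteq\h$, and either $\theta(E')\subseteq\h$ or $\h\subseteq K+F\id$.}
Suppose that $r^k\h\not\subseteq K$. Then $\theta(H')\subseteq\h$ by Lemma \ref{sub}. By (O2), $r^k$ does not kill $[\theta(H'),\theta(H')]\subseteq\h\cap K$. Hence $V\subseteq\h$ as well, and $\theta(E')\subseteq\h$.

Suppose that $r^k\h\subseteq K$. By Lemma \ref{sub}, $r^k\h\ne0$ and $V\subseteq\h$. The module $M=\{T+T^*\,|\,T\in\h\}$ is killed by $r^k$, so each of its elements has the form $S=L_c+R_c$. Since $[S,V]\subseteq M$, the operator $r^k(\ad S)r^k$ vanishes on $K$. By (F1) it is zero as an element of $(A\otimes A)\otimes(A\otimes A)^{opp}$. In the algebra $A\otimes A$, the map $\ad S$ is commutation with $\hat c=c\otimes1-1\otimes c$. Therefore $r^k(\hat c\otimes1)r^k=r^k(1\otimes\hat c)r^k$. The left side lies in $K\otimes H$ and the right side in $H\otimes K$, so both vanish. The coefficient of $t_2^{4k}$ on the left is $\hat c$. Hence $c\in F1$, and $\h\subseteq K+F\id$.

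\smallskip
\emph{Step 2: a right ideal $Y$ with $u\in Y$ and $\g Y\subseteq Y$ equals $\g E$ or $E$.}
Let $D$ be the unital algebra generated by $\g$, so that $DuD\subseteq Y$. The set $\{c\,|\,\delta_c\in DuD\}$ is a Lie ideal of $A$. It contains $\delta_a^{2k}(A)$, because $(\ad\delta_a)^{2k}(D)\subseteq DuD$. Since $\delta_a^{2k+1}\ne0$, it is noncentral, and by (F2) it generates $A$. On the other hand, $\{c\,|\,\delta_c\in Y\}$ is a subalgebra, since $\delta_{bc}=\delta_bL_c+\delta_cR_b$. So $Y$ contains the maximal right ideal $\g E$.

\smallskip
For the next two steps put $P=uE$. Then $PP^*=E'$ and $P^*P=Eu^2E=E$. For $v\in V$, $b\in E'$ and $T\in E$ we have $[v,T]=vT+Tv^*$ and
\begin{equation}\label{ind}
[v,bT+Tb^*]=(vb)T+T(vb)^*+(vTb^*-bTv).
\end{equation}
The last term lies in $E'$, and in $K'$ if $T$ is skew.

\smallskip
\emph{Step 3: the case $\theta(E')\subseteq\h$.}
Put $\mf m=E'$ and $\hat\h=\h+\mf m$, and let $T\in\h$. By \eqref{ind} and Lemma \ref{elim}(a), $bT+Tb^*\in\hat\h$ for all $b\in E'$. By (O2) there is $s\in\theta(H')$ with $usu\ne0$. Commuting with $s$ gives $sbT-T(sb)^*\in\hat\h$, and hence $sbT\in\hat\h$. Commuting repeatedly with elements of $V$, we get $E'T=E'sE'T\subseteq\hat\h$. Then also $TE'\subseteq\hat\h$. In particular $\hat\h$ is a Lie algebra.

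Consider the right ideals
$$Y=\{y\in E\,|\,yP^*\subseteq\hat\h\},\qquad Z=\{z\in E\,|\,Pz^*\subseteq\hat\h\}.$$
We have shown that $P+\h P\subseteq Y$ and $P+\h^*P\subseteq Z$. For $y\in Y$, $z\in Z$ and $x,x'\in P$,
$$[yx^*,x'z^*]\equiv y(x^*x')z^*\pmod{E'}.$$
As $P^*P=E$, it follows that $\mf l=YZ^*\subseteq\hat\h$. Now $[T,yx^*]=(Ty)x^*-y(T^*x)^*$ shows that $TY\subseteq Y$. Similarly $T^*Z\subseteq Z$. By Step 2, $Y,Z\in\{\g E,E\}$, and the second inclusion in (b) holds.

\smallskip
\emph{Step 4: the case $\h\subseteq K+F\id$.}
Put $\mf m=K'$ and $\hat\h=(\h\cap K)+\mf m$. Let $T$ be the skew part of an element of $\h$, so that $T$ normalizes $\h\cap K$. By \eqref{ind} and Lemma \ref{elim}(a), $bT+Tb^*\in\hat\h$ for all $b\in E'$. In particular $\hat\h$ is a Lie algebra normalized by $T$.

For $x,y\in E$ write $y\wedge x=yx^*-xy^*$, and consider the right ideal
$$Y=\{y\in E\,|\,y\wedge P\subseteq\hat\h\}.$$
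It contains $P$ and $TP$. For $y,y'\in Y$ and $x,x'\in P$,
$$[y\wedge x,x'\wedge y']\equiv(yx^*x')\wedge y'\pmod{Y\wedge P}.$$
Hence $\mf l=K\cap YY^*=Y\wedge Y\subseteq\hat\h$. Now $[T,y\wedge x]=Ty\wedge x+y\wedge Tx$ shows that $TY\subseteq Y$. By Step 2, $Y\in\{\g E,E\}$, and the second inclusion in (c) holds.

\smallskip
\emph{Step 5: $[\mf l,\mf l]\subseteq\h$.}
In both cases $\mf m\subseteq\mf l\subseteq\h+\mf m$, so $\mf l=(\h\cap\mf l)+\mf m$. The space
$$\mathcal T=\{T\in\mf l\,|\,[T,\mf l]\subseteq\h\}$$
is a $\g$-submodule of $E$, and it contains the element provided by Lemma \ref{elim}(b). By Lemma \ref{sub}(a), $V\subseteq\mathcal T$. For $v_i\in V$ and $y\in\mf l$,
$$[v_1\cdots v_m,y]=\sum_i[v_i,\,v_{i+1}\cdots v_m\,y\,v_1\cdots v_{i-1}].$$
In case (b), this and Lemma \ref{elim}(a) give $[\mf m,\mf l]\subseteq[V,\mf l]\subseteq\h$. In case (c) they give $[\mf m,\mf l]\subseteq[V,YY^*]$, and taking skew parts we again get $[\mf m,\mf l]\subseteq[V,\mf l]\subseteq\h$. Since $\mf l=(\h\cap\mf l)+\mf m$, it follows that $[\mf l,\mf l]\subseteq\h$.
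\end{proof}

As an application, a single two-sided multiplication usually suffices, together with $\g$, to generate all commutators in $E$.

\begin{corollary}
Let $A$ be as in Theorem \ref{inf}, and let $b,c\in A$ be such that none of $b$, $c$, $bc$, $cb$ is scalar. Then the Lie algebra generated by $\g$ and $x\mapsto bxc$ contains $[E,E]$. If $A=[A,A]$, for example if $A$ is a Weyl algebra in characteristic $0$, then it equals $E$.
\end{corollary}

\begin{proof}
The operator $T=b\otimes c$ does not lie in $N$, and $T+T^*$ is not scalar. So we are in case (b). Since $T^*(1)=cb$ and $T(1)=bc$ are not scalar, $Y=Z=E$. Finally, $[E,E]\supseteq[A,A]\otimes A$.
\end{proof}

\end{document}
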